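\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\asc}{\operatorname{asc}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\plat}{\operatorname{plat}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\ms}{\mathfrak{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\title[Symmetric products of linear forms]{Symmetric products of linear forms and Stirling permutation codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05A20, 14C30}

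\begin{document}

\begin{abstract}
A real-rooted palindromic polynomial with nonnegative coefficients is $\gamma$-positive. The $e$-positivity of the Eulerian polynomials of Stirling permutations suggests that there should be a theorem of this kind in any number of variables. Real stability is known to be too weak a hypothesis for such a theorem, and we show that splitting into linear factors is strong enough.
Firstly, we use Stirling permutation codes to write the multivariate $k$-th order Eulerian polynomials as coefficients of symmetric products of linear forms.
Secondly, we prove that every symmetric product of linear forms with nonnegative coefficients is Schur positive, and that its Schur coefficients are log-concave in every root direction.
Thirdly, we determine all linear substitutions that preserve Schur positivity. This extends a theorem of Pragacz from the weights of a polynomial representation to arbitrary symmetric families of nonnegative weights. The log-concavity applies, in particular, to Boolean product polynomials and to Littlewood--Richardson coefficients.
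Finally, we show that the Schur coefficients of the multivariate $k$-th order Eulerian polynomials count ballot Stirling permutations and are log-concave.
\bigskip

\noindent{\sl Keywords}: Stirling permutations; $e$-Positivity; Schur positivity; Log-concavity; Hodge--Riemann relations
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Notation and preliminaries}

Gessel and Stanley~\cite{GS} introduced Stirling permutations to interpret the second-order Eulerian polynomials, which had arisen in work of Carlitz~\cite{Carlitz} on an asymptotic expansion. Through the work of Dumont~\cite{Dumont}, B\'ona~\cite{Bona}, Janson--Kuba--Panholzer~\cite{JKP}, Haglund--Visontai~\cite{HV}, Chen--Fu~\cite{CF} and Ma--Qi--Yeh--Yeh~\cite{MQYY}, these polynomials have grown into a family of symmetric polynomials with strong positivity properties. In this paper we prove a general positivity theorem that covers this family.

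Let $\bk=(k_1,\ldots,k_n)$ be a sequence of positive integers. A {\it Stirling permutation} of type $\bk$ is a word $\sigma$ with $k_i$ copies of each $i\in[n]$, in which no letter smaller than $i$ lies between two copies of $i$. We attach a letter $0$ to both ends of $\sigma$ and call each pair of adjacent positions a {\it gap}. A gap is an {\it ascent}, a {\it descent} or a {\it plateau} according as its left letter is smaller than, larger than or equal to its right letter. A plateau between the $b$-th and $(b+1)$-st copies of a letter is a {\it $b$-plateau}.

Let $\mq_n(k)$ be the set of Stirling permutations of type $(k,\ldots,k)$. The {\it multivariate $k$-th order Eulerian polynomials} are
$$C_{n,k}(x_1,\ldots,x_{k+1})=\sum_{\sigma\in\mq_n(k)}x_1^{\asc(\sigma)}x_2^{\plat_1(\sigma)}\cdots x_k^{\plat_{k-1}(\sigma)}x_{k+1}^{\des(\sigma)}.$$
They are symmetric~\cite{Dumont,JKP}. They are also {\it real stable}~\cite{HV}, that is, they do not vanish when all variables have positive imaginary part. Chen--Fu~\cite{CF} for $k=2$, and Ma--Qi--Yeh--Yeh~\cite{MQYY} for larger $k$, expanded them with nonnegative coefficients in products of the elementary symmetric polynomials $e_j$. This property is called {\it $e$-positivity}. For instance,
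$$C_{2,2}=e_2e_3,\qquad C_{3,2}=e_2^2e_3+2e_1e_3^2,\qquad C_{4,2}=e_2^3e_3+8e_1e_2e_3^2+6e_3^3.$$

We shall need several sets of variables at once. Divide $[M]$ into intervals, called {\it blocks}, and let $W$ be the group of permutations of $x_1,\ldots,x_M$ that preserve every block. Thus $W=\ms_M$ if there is one block, and a block of size one imposes no symmetry. Write $p\sim q$ if $p$ and $q$ lie in the same block, and put
$$\Delta=\prod_{p<q,\ p\sim q}(x_p-x_q),\qquad \delta=\deg\Delta,\qquad \rho_p=\#\{q>p\mid q\sim p\}.$$
A {\it shape} is a vector $\lambda\in\mathbb{N}^M$ that is weakly decreasing on every block. Its size is $|\lambda|=\sum_p\lambda_p$, and $s_\lambda$ denotes the product over all blocks of the corresponding Schur polynomials. For a $W$-invariant polynomial $f$ and any $\alpha\in\mathbb{Z}^M$, set
$$c_\alpha(f)=[x^{\alpha+\rho}]\,\Delta f .$$
By the bialternant formula, $f=\sum_\lambda c_\lambda(f)s_\lambda$, the sum being over shapes. We say that $f$ is {\it Schur positive} if $c_\lambda(f)\geqslant0$ for all shapes $\lambda$. By the Pieri rule, $e$-positivity implies Schur positivity. Our reference for symmetric functions is~\cite{Mac}.

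Let $\bu_1,\ldots,\bu_M$ be the unit vectors of $\mathbb{Z}^M$.
\begin{definition}
A Schur positive polynomial $f$ is {\it root log-concave} if the following holds for every shape $\lambda$ and all $p\neq q$. As $t$ runs over the integers for which $\lambda+t(\bu_p-\bu_q)$ is a shape, the sequence $c_{\lambda+t(\bu_p-\bu_q)}(f)$ is log-concave and has no internal zeros.
\end{definition}

This does not follow from $e$-positivity. In two variables, $e_1^4+8e_2^2=s_{4}+3s_{31}+10s_{22}$ is $e$-positive but not root log-concave.

\subsection{Motivation and the organization of the paper}

In two variables, $e$-positivity is the same as $\gamma$-positivity, and there is a simple general reason for it~\cite{Branden,Gal}. Let $f(x_1,x_2)$ be symmetric and homogeneous with nonnegative coefficients, and suppose that $f(t,1)$ is real-rooted. Then $f$ is, up to a constant, a product of copies of $e_1$ and of factors
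$$(ax_1+bx_2)(bx_1+ax_2)=ab\,e_1^2+(a-b)^2e_2,\qquad a,b\geqslant 0.$$
In three variables we have
\begin{equation}\label{s21}
(x_1+x_2)(x_1+x_3)(x_2+x_3)=e_1e_2-e_3=s_{21},
\end{equation}
so a general theorem can give Schur positivity but not $e$-positivity.

The usual multivariate substitute for real-rootedness is real stability. Borcea and Br\"and\'en asked whether a homogeneous symmetric real stable polynomial with nonnegative coefficients must be Schur positive. Sra~\cite[Theorem~3.7]{Sra} has recently given a counterexample of degree five in five variables. This leaves the following problem.

\begin{problem}\label{problem}
Find a multivariate form of real-rootedness that applies to the Eulerian polynomials of Stirling permutations and forces Schur positivity. Find the inequalities that it imposes on the Schur coefficients.
\end{problem}

Our answer is to keep the factorization into linear forms. The main result, Theorem~\ref{main}, says that {\it every symmetric product of linear forms with nonnegative coefficients is Schur positive and root log-concave}, and that both properties survive the extraction of coefficients.

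Schur positivity was known for special products. Lascoux~\cite{Lascoux} treated $\prod_{i<j}(1+x_i+x_j)$. Pragacz~\cite{Pragacz}, using a theorem of Fulton--Lazarsfeld~\cite{FL}, treated the case where the forms are the weights of a polynomial representation, taken with their multiplicities. Billey--Rhoades--Tewari~\cite{BRT} developed this under the name of Chern plethysm and applied it to the Boolean product polynomials $\prod_{|S|=r}\sum_{i\in S}x_i$. These results need a vector bundle with the given forms as its Chern roots, and most symmetric families of forms do not arise in that way. For example, let $f$ be the product of the twelve forms obtained from $2x_1+x_2+x_3$ by permuting four variables. The representation of highest weight $(2,1,1,0)$ gives the Schur positivity of $e_1^3f$, but not that of $f$.

Our proof applies the mixed Hodge--Riemann relations to the Vandermonde class on a fibre product of projective bundles. On this variety each linear form is separately a nef class. The passage to such a fibre product is the abelianization of Ellingsrud--Str{\o}mme~\cite{ES} and Martin~\cite{Martin}. The closest work in method is that of Larson--Stapledon~\cite{LS}, who derive Fulton--Lazarsfeld positivity and combinatorial extensions of it from the higher Hodge--Riemann relations. For log-concavity, the closest results are the Hodge index theorems of Ross--Toma~\cite{RT1,RT2} for Schur classes and the theorem of Huh--Matherne--M\'esz\'aros--St.~Dizier~\cite{HMMS} on Kostka numbers.

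In Section~\ref{sec2} we express the enumerators of weighted Stirling permutation codes as coefficients of products of linear forms. In Section~\ref{sec3} we prove the main theorem. In Section~\ref{sec4} we classify the linear substitutions that preserve Schur positivity. In Section~\ref{sec5} we return to the polynomials $C_{n,k}$.

\section{Stirling permutation codes and products of linear forms}\label{sec2}

A linear form is {\it nonnegative} if all its coefficients are nonnegative real numbers. A finite multiset of linear forms is {\it $W$-stable} if it is preserved by $W$, multiplicities included.

\begin{definition}
A {\it symmetric product} is a $W$-invariant polynomial that is a product of nonnegative linear forms. Choose some of the blocks, possibly none, and expand a symmetric product in the Schur basis of the chosen blocks. Each coefficient is a polynomial in the remaining blocks, and is called a {\it section}.
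\end{definition}

If the chosen blocks have size one, a section is just the coefficient of a monomial in the chosen variables. A product of two sections in the same variables is again a section, since we may use disjoint sets of chosen variables for the two factors.

The next definition extends the Stirling permutation codes of~\cite{MQYY}. Let $\ma_i=\{\ell_{i,1},\ldots,\ell_{i,r_i}\}$ be a multiset of nonnegative linear forms for each $i\in[n]$, and let $g_{ij}\geqslant0$ for $1\leqslant i<j\leqslant n$. The pairs $(i,b)$ with $1\leqslant b\leqslant r_i$ are the {\it slots} of $i$.

\begin{definition}
A {\it code} is a sequence $((a_2,b_2),\ldots,(a_n,b_n))$ of distinct slots with $a_j<j$ for all $j$. The slots that do not occur in it are {\it empty}. The {\it weight} of the code is
$$\prod_{j=2}^n g_{a_jj}\prod_{(i,b)\ \mathrm{empty}}\ell_{i,b},$$
and the {\it code enumerator} $F$ is the sum of the weights of all codes.
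\end{definition}

Equivalently, $F$ enumerates the increasing trees on $[n]$ in which the children of each vertex occupy distinct slots of that vertex.

\begin{proposition}\label{formula}
We have
\begin{equation}\label{prod}
F=[w_2w_3\cdots w_n]\ \prod_{i=1}^n\prod_{b=1}^{r_i}\Bigl(\ell_{i,b}+\sum_{j>i}g_{ij}w_j\Bigr).
\end{equation}
In particular, if every $\ma_i$ is $W$-stable, then $F$ is a section.
\end{proposition}
\begin{proof}
A term divisible by each $w_j$ exactly once arises by choosing, for each $j$, a factor $(a_j,b_j)$ with $a_j<j$ to supply $w_j$. These factors must be distinct, and every other factor supplies its form $\ell_{i,b}$. This proves~\eqref{prod}. For the last assertion, regard each $w_j$ as a block of size one.
\end{proof}

We recall the link with Stirling permutations; see~\cite{JKP,MQYY}. Let $\sigma$ have type $\bk$. Label an ascent with larger letter $i$ by $(i,1)$, a $b$-plateau of the letter $i$ by $(i,b+1)$, and a descent with larger letter $i$ by $(i,k_i+1)$. The larger letter of an ascent is a first copy, and that of a descent is a last copy. Hence different gaps have different labels.

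\begin{lemma}\label{codes}
Let $r_i=k_i+1$. There is a bijection from the Stirling permutations of type $\bk$ to the codes, under which the labels of the gaps become the empty slots.
\end{lemma}
\begin{proof}
Every Stirling permutation is built in a unique way from $1^{k_1}$ by inserting the words $j^{k_j}$ into gaps, for $j=2,\ldots,n$. The gaps of $1^{k_1}$ carry all the slots of $1$. Inserting $j^{k_j}$ into the gap labelled $(a_j,b_j)$ removes that label, creates all the slots of $j$, and changes no other label. Recording the labels $(a_j,b_j)$ gives the bijection.
\end{proof}

\begin{example}
Take $\ma_i=\{x_1,\ldots,x_{k+1}\}$ and $g_{ij}=1$, and put $E_i=w_{i+1}+\cdots+w_n$. Then
\begin{equation}\label{Cprod}
C_{n,k}=[w_2\cdots w_n]\prod_{i=1}^n\prod_{b=1}^{k+1}(x_b+E_i)=[w_2\cdots w_n]\prod_{i=1}^n\sum_{j=0}^{k+1}e_jE_i^{k+1-j}.
\end{equation}
The last expression displays the $e$-positivity found in~\cite{CF,MQYY}. It depends on each form involving only one of the $x_b$. By~\eqref{s21}, a code enumerator with general symmetric slots need not be $e$-positive, even for $n=1$.
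\end{example}

\section{The Schur positivity and log-concavity of symmetric products}\label{sec3}
\subsection{Preliminary}

The main result of the paper is the following.

\begin{theorem}\label{main}
Let $f$ be a $W$-invariant product of $d$ nonnegative linear forms.
\begin{itemize}
\item[$(i)$] The polynomial $f$ is Schur positive. If all coefficients of all the forms are positive, then $c_\lambda(f)>0$ for every shape $\lambda$ of size $d$.
\item[$(ii)$] For every shape $\nu$ of size $d+2$, the symmetric matrix
$$\bigl(c_{\nu-\bu_p-\bu_q}(f)\bigr)_{1\leqslant p,q\leqslant M}$$
has at most one positive eigenvalue.
\item[$(iii)$] The polynomial $f$ is root log-concave.
\end{itemize}
\end{theorem}

\begin{corollary}\label{sections}
Every section is Schur positive and root log-concave, and it satisfies the conclusion of Theorem~\ref{main}$(ii)$.
\end{corollary}
\begin{proof}
Let $g$ be the coefficient of $s_\mu$ in a symmetric product $f$, where $\mu$ is a shape for the chosen blocks. Then $c_\alpha(g)=c_{(\alpha,\mu)}(f)$ for all $\alpha$. The matrices attached to $g$ are principal submatrices of those attached to $f$, so they too have at most one positive eigenvalue.
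\end{proof}

Factors with a nonnegative constant term are covered as well: homogenize with a new block of size one.

The one deep result that we use is the following case of the mixed Hodge--Riemann relations.

\begin{theorem}[Dinh--Nguy\^en~\cite{DN}, Cattani~\cite{Cattani}]\label{HR}
Let $Y$ be a connected compact K\"ahler manifold of dimension $d+2r$, and let $\omega_0,\omega_1,\ldots,\omega_d$ be K\"ahler classes on $Y$. If $\gamma\in H^{r,r}(Y,\RR)$ satisfies $\gamma\,\omega_0\omega_1\cdots\omega_d=0$, then
$$(-1)^r\int_Y\gamma^2\,\omega_1\cdots\omega_d\geqslant0.$$
\end{theorem}

We also need two standard formulas~\cite[Chapter~3]{Fulton}. Let $U$ be a vector bundle of rank $m$ with total Chern class $c(U)$. Let $\pi$ be the projection from its bundle of lines $\PP(U)$, and let $\xi$ be the first Chern class of the dual of the tautological line bundle. Then
\begin{equation}\label{PB}
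\sum_{i=0}^m c_i(U)\,\xi^{m-i}=0,\qquad \pi_*(\xi^a)=\bigl(c(U)^{-1}\bigr)_{a-m+1},
\end{equation}
where the last subscript selects the component of that degree. In particular, $\pi_*(\xi^a)=0$ for $a<m-1$, and $\pi_*(\xi^{m-1})=1$. We omit pullbacks from the notation.

\subsection{Proof of Theorem~\ref{main}}

We first write the numbers $c_\alpha(f)$ as integrals. The variety in the next lemma is due to Kempf--Laksov~\cite{KL}, and the formula is a case of the Gysin formulas of Darondeau--Pragacz~\cite{DP}. We include the short proof.

\begin{lemma}\label{tower}
Let $\nu$ be a shape. There are a connected smooth complex projective variety $B$ of dimension $|\nu|$ and classes $y_1,\ldots,y_M\in H^{1,1}(B,\RR)$ with the following properties.
\begin{itemize}
\item[$(a)$] For each block $I$ there is a subbundle $U_I$ of rank $|I|$ of a trivial bundle $B\times V_I$, with $c(U_I)=\prod_{p\in I}(1-y_p)$.
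\item[$(b)$] For every polynomial $g$, we have $\int_Bg(y)=[x^{\nu+\rho}]\,\Delta g$.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to treat one block $I=[m]$, since we may then take the product over the blocks. Fix complex vector spaces $V_1\supset V_2\supset\cdots\supset V_m$ with $\dim V_i=\nu_i+m-i+1$. Let $B$ be the variety of flags
$$0=U_{m+1}\subset U_m\subset\cdots\subset U_1,\qquad \dim U_i=m-i+1,\qquad U_i\subset V_i.$$
Choose $U_m,U_{m-1},\ldots,U_1$ in this order. At each step $U_i/U_{i+1}$ is an arbitrary line in $V_i/U_{i+1}$, which has rank $\nu_i+1$. So $B$ is a tower of projective bundles of total dimension $|\nu|$. Put $y_i=-c_1(U_i/U_{i+1})$. Then $(a)$ holds with $U_I=U_1$ and $V_I=V_1$.

We have $c(V_i/U_{i+1})^{-1}=c(U_{i+1})=\prod_{j>i}(1-y_j)$. By~\eqref{PB}, the pushforward that forgets $U_i$ sends $y_i^a$ to
$$(-1)^{a-\nu_i}e_{a-\nu_i}(y_{i+1},\ldots,y_m)=[t^{\nu_i+m-i}]\ t^a\prod_{j>i}(t-y_j).$$
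Applying this for $i=1,2,\ldots,m$ gives $(b)$.
\end{proof}

In particular, for every $W$-invariant $f$ we have
\begin{equation}\label{integral}
\int_By^\alpha f(y)=c_{\nu-\alpha}(f).
\end{equation}
The classes $y_p$ need not be nef, so Theorem~\ref{HR} cannot be applied to the factors of $f(y)$. We therefore pass to a larger variety.

Let $Y$ be the variety of tuples $(v,L_1,\ldots,L_M)$, where $v\in B$ and, for each block $I$ and each $p\in I$, $L_p$ is a line in the fibre of $U_I$ at $v$. No independence condition is imposed on the lines. Thus $Y$ is the fibre product over $B$ of $|I|$ copies of $\PP(U_I)$ for every block $I$. It is connected, smooth and projective, and
$$\dim Y=|\nu|+\sum_I|I|(|I|-1)=|\nu|+2\delta.$$
Let $\pi:Y\rightarrow B$ be the projection, put $\xi_p=-c_1(L_p)$, and fix a K\"ahler class $h$ on $B$.

\begin{lemma}\label{fibre}
The following statements hold on $Y$.
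\begin{itemize}
\item[$(a)$] If $a_0,a_1,\ldots,a_M>0$, then $a_0h+\sum_pa_p\xi_p$ is a K\"ahler class.
\item[$(b)$] If the polynomial $G(x,z)$ is $W$-invariant in $x$, then
$$\Delta(\xi)\,G(\xi,h)=\Delta(\xi)\,G(y,h).$$
\item[$(c)$] We have $\pi_*\bigl(\Delta(\xi)^2\bigr)=(-1)^\delta|W|$.
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ The variety $Y$ is a closed submanifold of $B\times\prod_I\PP(V_I)^{|I|}$, and the $\xi_p$ are the restrictions of the hyperplane classes. The given class is therefore the restriction of a K\"ahler class.

$(b)$ Fix a block $I$ of size $m$. The polynomial
$$R(t)=\prod_{q\in I}(t-y_q)-\prod_{q\in I}(t-\xi_q)$$
has degree less than $m$, and its coefficients lie in the commutative ring $H^{\mathrm{even}}(Y,\RR)$. By~\eqref{PB} and Lemma~\ref{tower}$(a)$, we have $R(\xi_p)=0$ for every $p\in I$. So the Vandermonde matrix $(\xi_p^{\,j})_{p\in I,\,0\leqslant j<m}$ annihilates the vector of coefficients of $R$. Multiplying by the adjugate matrix shows that $\Delta(\xi)$ annihilates each coefficient. That is,
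$$\Delta(\xi)\,e_j(\xi_p:p\in I)=\Delta(\xi)\,e_j(y_p:p\in I)\qquad\text{for all $j$}.$$
The elementary symmetric polynomials of the blocks generate the ring of $W$-invariants, and $(b)$ follows.

$(c)$ By~\eqref{PB}, $\pi_*(\xi^\alpha)=0$ unless $\alpha_p\geqslant|I|-1$ for every block $I$ and every $p\in I$. Each monomial of $\Delta^2$ has degree $|I|(|I|-1)$ in the block $I$. Hence only the monomial with all $\alpha_p=|I|-1$ contributes, and its pushforward is $1$. Write $\Delta=\sum_{w\in W}\operatorname{sgn}(w)x^{w\rho}$. For each $w$ there is exactly one $w'$ such that $x^{w\rho+w'\rho}$ is this monomial. It differs from $w$ by the reversal of every block, so $\operatorname{sgn}(w)\operatorname{sgn}(w')=(-1)^\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $f\neq0$. After rescaling, $f=\ell_1\cdots\ell_d$ with $\ell_a(1,\ldots,1)=1$ for all $a$. By unique factorization, each element of $W$ permutes the $\ell_a$ up to scalars, and the normalization forces these scalars to be $1$. So the multiset $\{\ell_1,\ldots,\ell_d\}$ is $W$-stable. Put $e(x)=x_1+\cdots+x_M$. For $\varepsilon>0$, the polynomials
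$$f_\varepsilon(x,z)=\prod_{a=1}^d\bigl(\ell_a(x)+\varepsilon(z+e(x))\bigr),\qquad G_\varepsilon(x,z)=(z+e(x))\,f_\varepsilon(x,z)$$
are then $W$-invariant in $x$.

Let $\nu$ be a shape of size $d+2\kappa$, where $\kappa\in\{0,1\}$, and construct $B$ and $Y$ from $\nu$. We claim that every $\beta\in H^{\kappa,\kappa}(B,\RR)$ satisfies
\begin{equation}\label{claim}
\beta\,G_\varepsilon(y,h)=0\quad\Longrightarrow\quad(-1)^\kappa\int_B\beta^2f_\varepsilon(y,h)\geqslant0.
\end{equation}
Indeed, by Lemma~\ref{fibre}$(a)$ the classes
$$\omega_0=h+e(\xi),\qquad \omega_a=\ell_a(\xi)+\varepsilon\omega_0\quad(1\leqslant a\leqslant d)$$
are K\"ahler on $Y$. Put $r=\delta+\kappa$ and $\gamma=\Delta(\xi)\beta\in H^{r,r}(Y,\RR)$. Note that $\dim Y=d+2r$. By Lemma~\ref{fibre}$(b)$,
$$\gamma\,\omega_0\omega_1\cdots\omega_d=\beta\,\Delta(\xi)\,G_\varepsilon(\xi,h)=\Delta(\xi)\,\beta\,G_\varepsilon(y,h)=0.$$
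So Theorem~\ref{HR} applies. Using Lemma~\ref{fibre}$(b)$, then the projection formula and Lemma~\ref{fibre}$(c)$, we get
\begin{align*}
0\leqslant(-1)^{r}\int_Y\gamma^2\omega_1\cdots\omega_d
&=(-1)^{\delta+\kappa}\int_Y\Delta(\xi)^2\beta^2f_\varepsilon(y,h)\\
&=(-1)^\kappa|W|\int_B\beta^2f_\varepsilon(y,h).
\end{align*}
This proves~\eqref{claim}.

$(i)$ Take $\kappa=0$ and $\beta=1$. The class $G_\varepsilon(y,h)$ has degree $d+1>\dim B$, so it vanishes. Letting $\varepsilon\rightarrow0$ in~\eqref{claim} and using~\eqref{integral}, we obtain $c_\nu(f)\geqslant0$.

Now suppose that all coefficients of the $\ell_a$ are positive. Choose $\eta>0$ so small that the forms $\ell_a'=\ell_a-\eta e$ are nonnegative. They form a $W$-stable multiset. Write $\prod_a(\ell'_a+z)=\sum_{j=0}^df_jz^j$. Regarding $z$ as a new block, we see from what was just proved that every $f_j$ is Schur positive. By the Pieri rule, every term of $f=\sum_j(\eta e)^jf_j$ is Schur positive, and the term $(\eta e)^d$ contains every $s_\lambda$ of size $d$ with a positive coefficient.

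$(ii)$ Take $\kappa=1$. For $t\in\RR^M$ put $\beta_t=\sum_pt_py_p$. The class $\beta_tG_\varepsilon(y,h)$ lies in the top cohomology of $B$, which has dimension one. It therefore vanishes for all $t$ in a subspace of codimension at most one. By~\eqref{claim}, the quadratic form $t\mapsto\int_B\beta_t^2f_\varepsilon(y,h)$ is negative semidefinite on that subspace. So it has at most one positive eigenvalue, and this property persists as $\varepsilon\rightarrow0$. By~\eqref{integral}, the limiting form has the matrix stated in $(ii)$.

$(iii)$ Let $p\neq q$, and suppose that $\lambda$ and $\lambda^\pm=\lambda\pm(\bu_p-\bu_q)$ are shapes of size $d$. The vector $\nu=\lambda+\bu_p+\bu_q$ is the componentwise maximum of $\lambda^+$ and $\lambda^-$, so it is a shape. The principal submatrix in $(ii)$ indexed by $p$ and $q$ is
$$\begin{pmatrix}c_{\lambda^-}(f)&c_\lambda(f)\\ c_\lambda(f)&c_{\lambda^+}(f)\end{pmatrix}.$$
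It is not positive definite, and its diagonal entries are nonnegative by $(i)$. Hence
\begin{equation}\label{LC}
c_\lambda(f)^2\geqslant c_{\lambda^+}(f)\,c_{\lambda^-}(f).
\end{equation}

It remains to exclude internal zeros. The integers $t$ for which $\lambda+t(\bu_p-\bu_q)$ is a shape form an interval. Let $c(t)$ be the corresponding Schur coefficients of $\prod_a(\ell_a+\varepsilon e)$. They are positive by $(i)$ and log-concave by~\eqref{LC}. So
$$c(t)^{t_1-t_0}\geqslant c(t_0)^{t_1-t}\,c(t_1)^{t-t_0}\qquad\text{for $t_0<t<t_1$}.$$
Letting $\varepsilon\rightarrow0$ gives the same inequality for $f$, and this rules out internal zeros.
\end{proof}

\section{Linear substitutions that preserve Schur positivity}\label{sec4}

For a multiset $\ma=\{\ell_1,\ldots,\ell_d\}$ of linear forms and a partition $\mu$, write $s_\mu(\ma)=s_\mu(\ell_1,\ldots,\ell_d)$. If $\ma$ is the multiset of weights of a polynomial representation, then $s_\mu(\ma)$ is Schur positive by the theorem of Pragacz~\cite[Corollary~7.2]{Pragacz}; see also~\cite{BRT}. The next theorem gives the exact condition.

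\begin{theorem}\label{subst}
Let $\ma$ be a finite multiset of linear forms in $x_1,\ldots,x_M$ with complex coefficients. The following are equivalent.
\begin{itemize}
\item[$(a)$] The multiset $\ma$ is $W$-stable and its forms are nonnegative.
\item[$(b)$] For every partition $\mu$, the polynomial $s_\mu(\ma)$ is $W$-invariant and Schur positive.
\end{itemize}
Moreover, if $\ma_1,\ldots,\ma_r$ satisfy these conditions, then every product
$$s_{\mu^{(1)}}(\ma_1)\cdots s_{\mu^{(r)}}(\ma_r)$$
is a section, and hence is root log-concave.
\end{theorem}
\begin{proof}
Assume $(a)$. If $\mu$ has more than $d$ parts, then $s_\mu(\ma)=0$. Otherwise, introduce a new block $z_1,\ldots,z_N$ with $N\geqslant\mu_1$. The dual Cauchy identity~\cite[I.4, Example~5]{Mac} reads
$$\prod_{a=1}^d\prod_{j=1}^N(\ell_a+z_j)=\sum_{\mu\subseteq(N^d)}s_\mu(\ma)\,s_{\widetilde\mu}(z),$$
where $\widetilde\mu=(d-\mu'_N,\ldots,d-\mu'_1)$ and $\mu'$ is the conjugate of $\mu$. The left side is a symmetric product, and the map $\mu\mapsto\widetilde\mu$ is injective. So $s_\mu(\ma)$ is a section. Products of sections are sections, and Corollary~\ref{sections} gives both $(b)$ and the last assertion.

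Assume $(b)$. All $e_j(\ma)$ are $W$-invariant, so $\prod_a(z+\ell_a)$ is $W$-invariant. By unique factorization, $\ma$ is $W$-stable. Fix $p$, and let $\theta_a$ be the coefficient of $x_p$ in $\ell_a$. Evaluating at $x=\bu_p$ shows that $s_\mu(\theta_1,\ldots,\theta_d)\geqslant0$ for all $\mu$. By the Littlewood--Richardson rule, all skew Schur polynomials are then nonnegative at $\theta$. By the dual Jacobi--Trudi identity, all minors of the Toeplitz matrix $(e_{j-i}(\theta))_{i,j\geqslant0}$ are nonnegative. A polynomial whose coefficient sequence has this property has only real nonpositive zeros~\cite{ASW}. Applying this to $\prod_a(1+\theta_at)$ gives $\theta_a\geqslant0$ for all $a$.
\end{proof}

\begin{example}
For any $a_1,\ldots,a_M\geqslant0$, the product of the distinct forms obtained from $a_1x_1+\cdots+a_Mx_M$ by permuting the variables is Schur positive and root log-concave. If the $a_p$ are integers, this product is therefore the character of a polynomial representation of $GL_M$. When all $a_p\in\{0,1\}$ we get the Boolean product polynomials. Their Schur positivity is the main result of~\cite{BRT}, and their root log-concavity appears to be new.
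\end{example}

Okounkov~\cite{Okounkov} conjectured that the Littlewood--Richardson coefficients $c_{\lambda\mu}^\nu$ are log-concave along all lines, and Chindris--Derksen--Weyman~\cite{CDW} disproved this. Taking $W=\ms_M$ and $\ma_1=\ma_2=\{x_1,\ldots,x_M\}$ in Theorem~\ref{subst} shows that the conjecture does hold in the root directions of $\nu$.

\begin{corollary}\label{LR}
If $\nu$ and $\nu^\pm=\nu\pm(\bu_p-\bu_q)$ are partitions, then
$$\bigl(c_{\lambda\mu}^{\nu}\bigr)^2\geqslant c_{\lambda\mu}^{\nu^+}\,c_{\lambda\mu}^{\nu^-}.$$
\end{corollary}

In this special case, our use of Theorem~\ref{HR} could be replaced by the Hodge index theorem of Ross--Toma~\cite{RT2} for products of Schur classes, applied on the variety of Lemma~\ref{tower}. If we take instead all blocks of size one and the single polynomial $s_\mu(x_1,\ldots,x_M)$, then Theorem~\ref{subst} recovers the log-concavity of Kostka numbers proved in~\cite{HMMS}.

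\section{The log-concavity of multivariate $k$-th order Eulerian polynomials}\label{sec5}

Proposition~\ref{formula} and Corollary~\ref{sections} answer Problem~\ref{problem} for all weighted codes.

\begin{theorem}\label{codethm}
If the multisets $\ma_1,\ldots,\ma_n$ are $W$-stable, then for any weights $g_{ij}\geqslant0$ the code enumerator is Schur positive and root log-concave.
\end{theorem}

For $C_{n,k}$ the Schur coefficients have a direct meaning. Given $\sigma\in\mq_n(k)$, let $S_i(\sigma)\subseteq[k+1]$ be the set of $b$ such that $(i,b)$ labels a gap of $\sigma$. Put
$$\lambda^{(j)}(\sigma)=\sum_{i\leqslant j}\ \sum_{b\in S_i(\sigma)}\bu_b.$$
Thus $\lambda^{(n)}(\sigma)=(\asc(\sigma),\plat_1(\sigma),\ldots,\plat_{k-1}(\sigma),\des(\sigma))$.

\begin{definition}
A permutation $\sigma\in\mq_n(k)$ is {\it ballot} if $\lambda^{(j)}(\sigma)$ is weakly decreasing for every $j\in[n]$. Let $b_{n,k}(\lambda)$ be the number of ballot permutations in $\mq_n(k)$ with $\lambda^{(n)}(\sigma)=\lambda$.
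\end{definition}

\begin{theorem}\label{ballot}
For all $n,k\geqslant1$, we have
$$C_{n,k}=\sum_\lambda b_{n,k}(\lambda)\,s_\lambda(x_1,\ldots,x_{k+1}),$$
and this polynomial is root log-concave. In particular, whenever $\lambda$ and $\lambda^\pm=\lambda\pm(\bu_p-\bu_q)$ are partitions,
$$b_{n,k}(\lambda)^2\geqslant b_{n,k}(\lambda^+)\,b_{n,k}(\lambda^-).$$
\end{theorem}
\begin{proof}
Permuting the slots of one letter is a bijection on codes. By Lemma~\ref{codes}, the number of $\sigma$ with prescribed sets $S_1,\ldots,S_n$ therefore depends only on their sizes $t=(t_1,\ldots,t_n)$. Call this number $N(t)$. Then
$$C_{n,k}=\sum_tN(t)\,e_{t_1}\cdots e_{t_n}.$$
By the Pieri rule, the coefficient of $s_\lambda$ in $e_{t_1}\cdots e_{t_n}$ counts the sequences $(S_1,\ldots,S_n)$ with $|S_i|=t_i$ whose indicator vectors have weakly decreasing partial sums and total $\lambda$. This proves the expansion. Root log-concavity follows from~\eqref{Cprod} and Theorem~\ref{codethm}.
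\end{proof}

\begin{example}
For the second-order Eulerian polynomials, we have
\begin{align*}
C_{4,2}&=s_{441}+10s_{432}+15s_{333},\\
C_{5,2}&=s_{551}+25s_{542}+40s_{533}+105s_{443},\\
C_{6,2}&=s_{661}+56s_{652}+245s_{643}+490s_{553}+805s_{544}.
\end{align*}
In the direction $\bu_2-\bu_3$ we see the log-concave sequences $(1,25,40)$ and $(1,56,245)$. The eigenvalue condition of Theorem~\ref{main}$(ii)$ says more. For $C_{6,2}$ and $\nu=(6,6,3)$, the matrix is
$$\begin{pmatrix}-490&490&0\\ 490&245&56\\ 0&56&1\end{pmatrix}.$$
Eliminating the first row and column turns the condition into $56^2\geqslant(245+490)\cdot1$.
\end{example}

The same argument applies to an arbitrary multiset. Let $T_\bk(a,b,c)$ be the number of Stirling permutations of type $\bk$ with $a$ ascents, $b$ descents and $c$ plateaux.

\begin{corollary}
For every type $\bk$, the numbers
$$T_\bk(a,b,c)-T_\bk(a+1,b-1,c),\qquad a\geqslant b\geqslant0,\ c\geqslant0,$$
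are nonnegative. They are log-concave without internal zeros in each of the directions $(1,-1,0)$, $(1,0,-1)$ and $(0,1,-1)$.
\end{corollary}
\begin{proof}
Use the blocks $\{x_1,x_2\}$ and $\{x_3\}$, and take $g_{ij}=1$. Give the first slot of each letter the form $x_1$, the last slot the form $x_2$, and the other slots the form $x_3$. By Lemma~\ref{codes}, the code enumerator is $F=\sum T_\bk(a,b,c)x_1^ax_2^bx_3^c$. The stated differences are the numbers $c_{(a,b,c)}(F)$, so Theorem~\ref{codethm} applies.
\end{proof}

The nonnegativity in this corollary also follows from the partial $\gamma$-positivity proved by Lin--Ma--Zhang~\cite{LMZ}.

We close with two limits of the method. For a general symmetric product, it proves that the Schur coefficients are nonnegative without saying what they count. It also concerns one polynomial at a time, so it does not settle the conjecture of Deb--Sokal~\cite{DS} that the higher-order Eulerian triangles are totally positive.

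\begin{thebibliography}{99}

\bibitem{ASW}
M. Aissen, I.J. Schoenberg, A.M. Whitney, \textit{On the generating functions of totally positive sequences. I}, J. Analyse Math., \textbf{2} (1952), 93--103.

\bibitem{BRT}
S.C. Billey, B. Rhoades, V. Tewari, \textit{Boolean product polynomials, Schur positivity, and Chern plethysm}, arXiv:1902.11165.

\bibitem{Bona}
M. B\'ona, \textit{Real zeros and normal distribution for statistics on Stirling permutations defined by Gessel and Stanley}, SIAM J. Discrete Math., \textbf{23} (2008/09), 401--406.

\bibitem{Branden}
P. Br\"and\'en, \textit{Sign-graded posets, unimodality of $W$-polynomials and the Charney--Davis conjecture}, Electron. J. Combin., \textbf{11}(2) (2004), \#R9.

\bibitem{Carlitz}
L. Carlitz, \textit{The coefficients in an asymptotic expansion}, Proc. Amer. Math. Soc., \textbf{16} (1965), 248--252.

\bibitem{Cattani}
E. Cattani, \textit{Mixed Lefschetz theorems and Hodge--Riemann bilinear relations}, Int. Math. Res. Not., (2008), rnn025.

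\bibitem{CF}
W.Y.C. Chen, A.M. Fu, \textit{A context-free grammar for the $e$-positivity of the trivariate second-order Eulerian polynomials}, Discrete Math., \textbf{345} (2022), 112661.

\bibitem{CDW}
C. Chindris, H. Derksen, J. Weyman, \textit{Counterexamples to Okounkov's log-concavity conjecture}, Compos. Math., \textbf{143} (2007), 1545--1557.

\bibitem{DP}
L. Darondeau, P. Pragacz, \textit{Gysin maps, duality, and Schubert classes}, Fund. Math., \textbf{244} (2019), 191--208.

\bibitem{DS}
B. Deb, A.D. Sokal, \textit{Higher-order Stirling cycle and subset triangles: Total positivity, continued fractions and real-rootedness}, arXiv:2507.18959.

\bibitem{DN}
T.-C. Dinh, V.-A. Nguy\^en, \textit{The mixed Hodge--Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal., \textbf{16} (2006), 838--849.

\bibitem{Dumont}
D. Dumont, \textit{Une g\'en\'eralisation trivari\'ee sym\'etrique des nombres eul\'eriens}, J. Combin. Theory Ser. A, \textbf{28} (1980), 307--320.

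\bibitem{ES}
G. Ellingsrud, S.A. Str{\o}mme, \textit{On the Chow ring of a geometric quotient}, Ann. of Math., \textbf{130} (1989), 159--187.

\bibitem{Fulton}
W. Fulton, \textit{Intersection Theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem{FL}
W. Fulton, R. Lazarsfeld, \textit{Positive polynomials for ample vector bundles}, Ann. of Math., \textbf{118} (1983), 35--60.

\bibitem{Gal}
\'S.R. Gal, \textit{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom., \textbf{34} (2005), 269--284.

\bibitem{GS}
I. Gessel, R.P. Stanley, \textit{Stirling polynomials}, J. Combin. Theory Ser. A, \textbf{24} (1978), 24--33.

\bibitem{HV}
J. Haglund, M. Visontai, \textit{Stable multivariate Eulerian polynomials and generalized Stirling permutations}, European J. Combin., \textbf{33} (2012), 477--487.

\bibitem{HMMS}
J. Huh, J.P. Matherne, K. M\'esz\'aros, A. St.~Dizier, \textit{Logarithmic concavity of Schur and related polynomials}, Trans. Amer. Math. Soc., \textbf{375} (2022), 4411--4427.

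\bibitem{JKP}
S. Janson, M. Kuba, A. Panholzer, \textit{Generalized Stirling permutations, families of increasing trees and urn models}, J. Combin. Theory Ser. A, \textbf{118} (2011), 94--114.

\bibitem{KL}
G. Kempf, D. Laksov, \textit{The determinantal formula of Schubert calculus}, Acta Math., \textbf{132} (1974), 153--162.

\bibitem{LS}
M. Larson, A. Stapledon, \textit{Positivity properties of Schur classes}, arXiv:2609.13025.

\bibitem{Lascoux}
A. Lascoux, \textit{Classes de Chern d'un produit tensoriel}, C. R. Acad. Sci. Paris S\'er. A, \textbf{286} (1978), 385--387.

\bibitem{LMZ}
Z. Lin, J. Ma, P.B. Zhang, \textit{Statistics on multipermutations and partial $\gamma$-positivity}, J. Combin. Theory Ser. A, \textbf{183} (2021), 105488.

\bibitem{MQYY}
S.-M. Ma, H. Qi, J. Yeh, Y.-N. Yeh, \textit{Stirling permutation codes}, J. Combin. Theory Ser. A, \textbf{199} (2023), 105777.

\bibitem{Mac}
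I.G. Macdonald, \textit{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{Martin}
S. Martin, \textit{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.

\bibitem{Okounkov}
A. Okounkov, \textit{Why would multiplicities be log-concave?}, in: The Orbit Method in Geometry and Physics, Progr. Math. 213, Birkh\"auser, 2003, 329--347.

\bibitem{Pragacz}
P. Pragacz, \textit{Symmetric polynomials and divided differences in formulas of intersection theory}, in: Parameter Spaces, Banach Center Publ. 36, 1996, 125--177.

\bibitem{RT1}
J. Ross, M. Toma, \textit{Hodge--Riemann bilinear relations for Schur classes of ample vector bundles}, arXiv:1905.13636.

\bibitem{RT2}
J. Ross, M. Toma, \textit{On Hodge--Riemann cohomology classes}, arXiv:2106.11285.

\bibitem{Sra}
S. Sra, \textit{GPT, the counterexample machine}, arXiv:2608.29595.

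\end{thebibliography}

\end{document}
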